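# Testing loop quantum gravity with a triplet of quasi-periodic oscillations: exact frequencies and limits for any white hole mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the rotating black hole of loop quantum gravity (LQG) due to Brahma, Chen and Yeom. We obtain its orbital and epicyclic frequencies in closed form, for all values of the quantum parameter $\lambda$ and of the ratio $\kappa$ of white hole to black hole mass. We then control analytically the degeneracy between $\lambda$ and the mass $M$ in fits of quasi-periodic oscillations (QPOs). Let $M_K$ be the mass of the Kerr black hole with the same QPO triplet. For $\kappa\le4$ we prove $\lambda\le1.1\ln(M/M_K)$ throughout the range relevant to GRO J1655-40. With the dynamical mass of this source, $\lambda<0.082$ at $1\sigma$ and $\lambda<0.12$ at 95% confidence. The previous $1\sigma$ intervals from the same data extend to 0.38 for equal masses and to 0.18 for unequal masses. We also prove that $\lambda<0.20$ at 95% confidence for every white hole mass, provided the transition surface lies behind the horizon. Explicit solutions show that the two 95% limits cannot be lowered below 0.10 and 0.15.

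## I. Introduction

Horizon-scale images and X-ray timing make it possible to compare quantum corrected black holes with observations. In the effective LQG model of Bodendorfer, Mele and Münch [1], the singularity is replaced by a transition surface joining a black hole to a white hole. Brahma, Chen and Yeom (BCY) constructed its rotating version [2]. The corrections are set by a universal polymer area $\lambda_k$, through a dimensionless parameter $\lambda$ that decreases with the mass.

The model has been tested with the shadows of M87* and Sgr A* [2–4] and with stellar orbits in the Galactic center [5]. These objects are so massive that the limits on $\sqrt{\lambda_k}$ are of order $10^6$ km or weaker. Solar System tests give $\lambda<4\times10^{-6}$ for the Sun [6]. That much stronger limit assumes that the metric also describes the exterior of a star, which need not hold in LQG [2]. Here we are concerned with limits from black holes, for which light objects are the most sensitive.

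QPOs provide such a test. The relativistic precession model [7] identifies three simultaneous QPOs with the orbital and precession frequencies of one geodesic. Motta et al. [8] applied it to a triplet in GRO J1655-40, and Ingram and Motta [9] solved the Kerr equations in closed form. Bambi [10] combined the triplet with the dynamical mass [11] to test non-Kerr metrics. Other LQG geometries are treated in [12, 13].

The closest work is that of Khodagholizadeh, Jafari, Allahyari and Vahedi [14], who fitted the BCY metric to this triplet. They report $\lambda=0.15^{+0.23}_{-0.14}$ for equal masses and, from a third order expansion, $\lambda=0.11\pm0.07$ for unequal masses. They identify a degeneracy between $M$ and $\lambda$ as the obstacle to a better result. To our knowledge these remain the best QPO constraints on this metric. We replace the expansion by exact formulas and the numerical fit by inequalities.

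Section II simplifies the metric and Section III gives the frequencies. Section IV treats the degeneracy, and Section V applies the result to GRO J1655-40. Section VI removes the restriction on the white hole mass, and Section VII summarizes. We set $G_N=c=1$.

## II. The quantum corrected Kerr metric

Write $M=M_B$ and $\kappa=M_W/M_B$. The BCY metric is

$$ds^2=-\frac{\Delta}{\rho^2}(dt-a\sin^2\theta\,d\phi)^2+\frac{\sin^2\theta}{\rho^2}\left[(b^2+a^2)d\phi-a\,dt\right]^2+\rho^2\Big(\frac{dr^2}{\Delta}+d\theta^2\Big),$$

with $\rho^2=b^2+a^2\cos^2\theta$ and $\lambda_k=\kappa(2\lambda)^{3/2}M^2$. In [2] the functions $b$ and $\Delta$ are written in terms of $x=r/(\sqrt{8\lambda}M)$. Let $z=\sqrt{r^2+8\lambda M^2}$. Since $(x+\sqrt{1+x^2})^{\pm1}=(z\pm r)/(\sqrt{8\lambda}M)$, they become

$$\Delta=z^2-2Mz+a^2,\qquad b^2=\frac{(z+r)^3+\kappa^2(z-r)^3}{8z}.\tag{1}$$

For $\kappa=1$ this is the form found in [14]. We introduce

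$$\mu=\frac Mz,\quad \epsilon=6\lambda\mu^2,\quad \xi=\frac rz=\sqrt{1-\tfrac43\epsilon},\quad \tau=\frac{1-\xi}2,\quad h=(\kappa^2-1)\tau^3 .$$

Then $\tau(1-\tau)=\epsilon/3$ and $B\equiv b^2/z^2=1-\epsilon+h$. Differentiating (1) gives

$$\frac{d(b^2)}{dz}=2zN,\qquad \frac{d^2(b^2)}{dz^2}=2+g_2h,\tag{2}$$

where

$$N=1-\tfrac12g_1h,\qquad g_1=1+\frac3\xi,\qquad g_2=2+\frac6\xi+\frac9{\xi^2}+\frac3{\xi^3}.$$

The horizon is at $z_+=M+\sqrt{M^2-a^2}\le2M$. Since $z\ge\sqrt{8\lambda}M$, it exists only if $|a|\le M$ and $\lambda\le1/2$.

We call the transition surface *hidden* if a horizon exists and $b$ increases with $r$ outside it. In that case $N\ge0$ at $z=2M$, where $\xi=\xi_0\equiv\sqrt{1-2\lambda}$ and $2\lambda=4\tau(1-\tau)$. This is equivalent to

$$\Lambda\equiv(\kappa^2-1)(2\lambda)^3\le\frac{16\,\xi_0(1+\xi_0)^3}{3+\xi_0}.\tag{3}$$

## III. Circular orbits and QPO frequencies

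For a prograde equatorial circular geodesic define

$$f=\frac{1-2\mu}{B},\qquad V=\frac{1-\mu}{N}-f,\qquad K=\frac{\sqrt V}{b},\qquad s=\frac{a}{b\sqrt V},\qquad j=aK=sV .$$

Appendix A shows that, with no expansion in $\lambda$, $\kappa$ or $a$,

$$\Omega_\phi=\frac K{1+j},\tag{4}$$

$$\delta\equiv1-\frac{\Omega_\theta^2}{\Omega_\phi^2}=(1-f)(2s-s^2)-Vs^2,\tag{5}$$

$$R\equiv\frac{\Omega_r^2}{\Omega_\phi^2}=\zeta\left[n(f+s^2V)-4V(1-s)^2\right].\tag{6}$$

Here

$$\zeta=\frac{\xi^2N^2}{B},\qquad n=\frac{B(\mu-Gh)}{N^3V},\qquad G=\frac{g_1+(1-\mu)g_2}{2}.$$

The innermost stable circular orbit is given by $R=0$. To first order in $\lambda$, Eqs. (5) and (6) agree with Eqs. (24) and (23) of [14].

To separate the Kerr part, put

$$e=1-f-2V,\qquad E=(n-1)(f+s^2V)-e-R(\zeta^{-1}-1).$$

Both vanish at $\lambda=0$, and (5) and (6) become

$$\delta=V(4s-3s^2)+e(2s-s^2),\qquad 1-R=V(6-8s+3s^2)-E.\tag{7}$$

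## IV. The degeneracy between $M$ and $\lambda$

In the relativistic precession model the upper, lower and type-C QPOs determine

$$\Omega_\phi=2\pi\nu_U,\qquad R=(1-\nu_L/\nu_U)^2,\qquad \delta=1-(1-\nu_C/\nu_U)^2 .$$

The Kerr solution [9] for the same triplet is defined by

$$\delta=V_K(4s_K-3s_K^2),\quad 1-R=V_K(6-8s_K+3s_K^2),\quad M_K\Omega_\phi=\frac{V_K^{3/2}}{1+j_K},\tag{8}$$

with $j_K=s_KV_K$. We call a triplet *admissible* if

$$V_K\le0.18,\qquad 0<s_K\le\tfrac18,\qquad 0\le R\le\tfrac15 .$$

A *fit* is a set $(M,a,\lambda,\kappa,r)$ that reproduces the triplet and satisfies $0\le a\le M$, $0\le\lambda\le1/2$ and $r\ge3M$. We write $T=\ln(M/M_K)$.

**Theorem 1.** *Every fit of an admissible triplet with $\kappa\le4$ and $M\le1.18M_K$ satisfies*

$$\lambda\le1.1\,\ln(M/M_K).\tag{9}$$

For $\lambda=0$ the argument below gives $T=0$, so we take $\lambda>0$. Put

$$u=\mu-V,\qquad p=u/\mu,\qquad k=\max(h,0)/\epsilon .$$

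The next two lemmas are proved in Appendix B.

**Lemma 1.** *For any fit with $h\ge0$, $(MK)^2=\mu^2V/B\ge(1-0.7\lambda)\mu^3$. For any fit of an admissible triplet with $M\le1.18M_K$, $MK<0.1$ and $\mu<1/4$.*

**Lemma 2.** *If $\mu\le1/4$, $\lambda\le1/2$ and $k\le0.031$, then $0.81\le B\le1-0.969\epsilon$, and:*

- (a) $(1-4.4k)f\epsilon\le u\le1.01f\epsilon$ and $p<1/2$.
- (b) $0.37\epsilon\le e\le1.01u$, with $e\le u$ if $h\ge0$.
- (c) $(n-1)V\ge\epsilon Q$, where $Q\equiv f-\mu-(16.3-20\mu)k$.
- (d) $\zeta^{-1}-1\le\eta\epsilon$, where $\eta\equiv(\frac13+5.6k)/\xi^2\le0.68$.

The main step compares a fit with the Kerr solution.

**Proposition.** *Suppose that a fit of an admissible triplet satisfies the hypotheses of Lemma 2 and has $Q\ge0$. Then $j\le j_K$ and*

$$T\ge-\ln(1-p)+0.484\epsilon+\tfrac32\ln(V/V_K),\tag{10}$$

$$T\ge0.616p+0.484\epsilon+\frac{\epsilon}{V^2}\left(0.2475fQ-0.05\eta V\right).\tag{11}$$

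*Proof.* We first show that $s\le s_K$. From $a\le M$ we have $s^2\le\mu/[B(1-p)]$, so $s<0.8$. Lemma 2 gives $E\ge-e-0.136\epsilon\ge-1.4e$.

Suppose $s>s_K$. By (7),

$$\delta\ge(V+\tfrac e2)(4s-3s^2)>(V+\tfrac e2)(4s_K-3s_K^2),$$

so $V_K-V>e/2$. The function $6-8s+3s^2$ is decreasing and exceeds 5 at $s_K$. The radial equations in (7) and (8) then give $E\le-5(V_K-V)<-2.5e$, a contradiction.

Hence $j_K(4-3s_K)=\delta\ge j(4-3s)\ge j(4-3s_K)$, so $j\le j_K$. From (4) and (8),

$$\frac M{M_K}=\frac{1}{(1-p)\sqrt B}\Big(\frac V{V_K}\Big)^{3/2}\frac{1+j_K}{1+j},$$

which proves (10).

Next let $A=1-\frac32s_K$ and $L=6A+3s_K^2$. Evaluating $A(1-R)+(A+1)\delta$ from (8) and from (7) gives the identity

$$LV_K=V\left[L-3(s-s_K)^2\right]-AE+(A+1)\,e\,(2s-s^2).\tag{12}$$

For $s\le s_K\le1/8$ we have $0.165\le A/L\le1/6$ and $(A+1)(2s-s^2)/L\le0.0864$. Dropping the square in (12) and using Lemma 2,

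$$\tfrac32(V-V_K)\ge0.2475\,f\epsilon Q/V-0.05\eta\epsilon-0.384u .$$

Insert this in (10) by means of $\ln(V/V_K)\ge(V-V_K)/V$. It remains to note that

$$-\ln(1-p)-\frac{0.384\,p}{1-p}\ge0.616p\qquad(0\le p\le\tfrac12).$$

Indeed, the difference of the two sides starts at zero, increases, then decreases, and is still positive at $p=1/2$. ∎

*Proof of Theorem 1.* Lemma 1 gives $\mu<1/4$. Hence $\epsilon\le3/16$, $\tau^3\le0.046\epsilon^3$ and $k\le0.7\epsilon^2<0.031$. Using $f\ge(1-2\mu)(1+0.969\epsilon)$, Lemma 2 gives

$$u\ge(1-2\mu)\epsilon,\qquad p\ge6\lambda\mu(1-2\mu),$$

$$Q\ge f-\mu-11.5(1-\mu)\epsilon^2\ge(1-\mu)\left(\tfrac13+0.646\epsilon-11.5\epsilon^2\right)>0 .$$

The Proposition therefore applies. Put $\omega=u/V=p/(1-p)<1$. There are three cases.

*Case 1: $V\ge0.187$.* Then $0.187\le\mu\le1/4$, and (10) gives

$$T\ge\lambda(6\mu-9.1\mu^2)+0.057\ge0.803\lambda+0.057\ge0.917\lambda .$$

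*Case 2: $V\le0.187$ and $\omega\ge1/4$.* Use $\epsilon/V\le2\omega$, $f\epsilon\ge u/1.01$ and $Q\ge0.25+0.48\epsilon-8.7\epsilon^2$ in (11). This gives

$$T\ge\Big(\frac{0.616\,\omega}{1+\omega}-0.068\omega\Big)+0.484\epsilon+0.327Q\ge0.187+0.64\epsilon-2.85\epsilon^2\ge0.187 .$$

Since $\ln1.18<0.166$, this case cannot occur.

*Case 3: $V\le0.187$ and $\omega\le1/4$.* Now $\mu\le0.23375$, $\epsilon\le u/(1-2\mu)\le0.088$ and $0.3\eta\le0.125$. From $f=1-2V-e$,

$$f\ge(1-2V)(1-0.302\omega),$$

$$Q\ge1-3V-2.01u-31.1u^2\ge(1-3V)(1-0.857\omega-2.5\omega^2).$$

Expanding the product shows that, for $\omega\le1/4$,

$$(1+\omega)^2(1-0.302\omega)(1-0.857\omega-2.5\omega^2)\ge1-0.4\omega .$$

With $\mu=V(1+\omega)$, Eq. (11) becomes

$$\frac T\lambda\ge3.69\mu-4.49\mu^2+1.485(1-2V)(1-3V)(1-0.4\omega)-0.125V(1+\omega)^2 .$$

The right side is concave in $\omega$, so it suffices to check the endpoints. At $\omega=0$ it equals $1.485-3.86V+4.42V^2$. At $\omega=1/4$ it exceeds $1.336-2.27V+V^2$. Both polynomials decrease on $[0,0.187]$ and exceed 0.917 at $V=0.187$.

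Thus $T\ge0.917\lambda\ge\lambda/1.1$. ∎

## V. Constraints by QPOs

We use the same data as [14]. For GRO J1655-40 these are [8, 11]

$$\nu_U=441\pm2\ {\rm Hz},\quad \nu_L=298\pm4\ {\rm Hz},\quad \nu_C=17.3\pm0.1\ {\rm Hz},\quad M=(5.4\pm0.3)M_\odot .$$

Equations (8), with linear error propagation, give

$$R=0.105\pm0.006,\qquad V_K=0.1760\pm0.0011,\qquad s_K=0.120\pm0.001 .$$

The triplet is therefore more than $3\sigma$ inside the admissible region. The Kerr mass is $M_K=5.30M_\odot$, and we adopt the error $0.07M_\odot$ of [8, 9].

Theorem 1 reduces the problem to an upper limit on the ratio $\varrho=M/M_K$ of two independently measured masses. For Gaussian errors, Fieller's construction [15] excludes $\varrho$ when

$$5.30\varrho-5.4>t\sqrt{0.3^2+0.07^2\varrho^2},\tag{13}$$

where $t$ is the one-sided normal quantile. The results hold for all $\kappa\le4$ simultaneously.

| Confidence | $t$ | Limit on $M/M_K$ | Limit on $\lambda$ |
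|---|---|---|---|
| 84% (upper $1\sigma$ end) | 1 | 1.077 | 0.082 |
| 95% | 1.645 | 1.115 | 0.12 |
| 99% | 2.326 | 1.155 | 0.16 |

The range $\kappa\le4$ contains both the equal mass case and the interval $\kappa=2.04^{+1.38}_{-1.44}$ of [14]. The $1\sigma$ upper limit falls by a factor 4.6 for equal masses and 2.2 for unequal masses. The 95% limit corresponds to $\sqrt{\lambda_k}\lesssim3.0\sqrt\kappa$ km. For comparison, the figure of 3.7 km in [14] was evaluated at the posterior mean, without a confidence level.

The intervals of [14] are Bayesian, so we also compare through $\chi^2$, including the mass measurement. By (9) and (13), a fit with $\kappa\le4$ has $\chi^2\gtrsim4.7$ at $\lambda=0.15$ and $\chi^2\gtrsim7.5$ at $\lambda=0.38$. The Kerr metric has $\chi^2=0.11$. These data therefore do not support the hint of a non-Kerr object reported for unequal masses. We note that the mean mass $6.28M_\odot$ quoted in [14] lies $2.9\sigma$ above the center of the prior stated there.

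The following explicit solutions show how close the limits are to optimal. The first four columns are substituted in (4)–(6), and $M$ is fixed by $\nu_U=441$ Hz.

| $\lambda$ | $\kappa$ | $\mu$ | $s$ | $V$ | $a/M$ | $r/M$ | $M/M_\odot$ | $\nu_L$ (Hz) | $\nu_C$ (Hz) | $\chi^2$ |
|---|---|---|---|---|---|---|---|---|---|---|
| 0 | any | 0.17604 | 0.12004 | 0.1760 | 0.286 | 5.68 | 5.30 | 298.0 | 17.3 | 0.11 |
| 0.10 | 1 | 0.192 | 0.1135 | 0.1781 | 0.247 | 5.13 | 5.88 | 297.4 | 17.3 | 2.63 |
| 0.15 | 26 | 0.193 | 0.115 | 0.1739 | 0.244 | 5.06 | 5.88 | 298.1 | 17.3 | 2.55 |

The second row has $\chi^2<1.645^2$. The 95% limit from these data thus lies between 0.10 and 0.12.

## VI. The effect of an arbitrary white hole mass

The third row of the table violates (9), so some restriction on $\kappa$ is needed in Theorem 1. A large $M_W$ adds an attractive term that offsets the effect of $\lambda$. The same term pushes the transition surface outward, however, and (3) limits how far the cancellation can go.

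**Theorem 2.** *Every fit of an admissible triplet with a hidden transition surface and $M\le1.12M_K$ satisfies $\lambda<1/5$, whatever the value of $\kappa$.*

*Proof.* Suppose $\lambda\ge1/5$. Theorem 1 forces $\kappa>4$, so $h>0$. By (3), $\Lambda\le18.35$, and hence

$$k=\frac{\Lambda\mu^4}{6\lambda(1-\tau)^3}\le\frac{18.35\,\mu^4}{6\lambda(1-\tau)^3}.\tag{14}$$

We first bound $\mu$ and $k$. Lemma 1 gives $\mu<1/4$, so $k<0.074$. Equation (B1) then gives $e\ge f\epsilon(1-8k)>0$.

If $\mu\ge0.2$, Lemma 1 gives $V\ge0.65\mu(1-3\mu^2)\ge0.1144$ and $j\le MK<0.1$. Since $\delta\le0.0816$, the first equation of (7) yields $4j-26.3j^2\le0.0816$, and so $j<0.0245$. Therefore

$$(MK)^2\le\left(1.12\times0.18^{3/2}\times1.0245\right)^2\le0.00768 .$$

By Lemma 1, $\mu^3\le0.00768/(1-0.7\lambda)$. This inequality is also true when $\mu<0.2$. It implies $\mu\le0.228$, $\tau\le\lambda/9$ and $(1-\tau)^3\ge1-\lambda/3$.

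Both $\lambda(1-\lambda/3)$ and $\lambda(1-\lambda/3)(1-0.7\lambda)^{4/3}$ increase on $[1/5,1/2]$. Evaluating them at $\lambda=1/5$ in (14) gives

$$k\le16.4\mu^4,\qquad k\le0.0304 .$$

Lemma 2 now applies, and there are two cases.

*Case 1: $\mu\ge0.202$.* Here $\epsilon\ge0.0489$, $B\le0.953$ and $V=(MK)^2B/\mu^2\le0.00732/\mu^2\le0.1794$. Since $e\le u$,

$$f\ge1-V-\mu\ge0.618,\qquad Q\ge0.504-\frac{0.00732}{\mu^2}-1.392\mu\ge0.043 .$$

Each lower bound is concave in $\mu$, so it suffices to check it at 0.202 and 0.228. The last term of (11) is therefore positive.

The Proposition also gives $j\le j_K$, so $(MK)^2\le1.12^2\times0.18^3\le0.00732$. Hence $p\ge1-0.00732\times0.953/0.202^3\ge0.153$, and (11) gives $T\ge0.117$.

*Case 2: $\mu=0.202-w$ with $w\ge0$.* Here $k\le0.0274$, $(16.3-20\mu)k\le0.335$ and $0.3\eta\le0.175$. Also

$$f\ge(1-2\mu)(1+1.16\mu^2)\ge0.624+1.8w,\qquad Q\ge0.087+2.8w .$$

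The last term of (11) is positive, so we may replace $V$ by $\mu$ in it. With Lemma 2(a),

$$\frac T\lambda\ge f(3.25\mu+1.485Q)+2.9\mu^2-0.175\mu\ge(0.624+1.8w)(0.785+0.9w)+0.0829-w\ge0.572 .$$

Thus $T\ge0.1144$.

Both cases contradict $T\le\ln1.12<0.1134$. ∎

Since $M/M_K<1.115$ at 95% confidence, GRO J1655-40 gives $\lambda<0.20$ for every white hole mass.

The third solution in the table has $z_+=1.970M$. There $N=0.06>0$, and $N$ increases outward, so its transition surface is hidden. The limit for arbitrary $\kappa$ therefore cannot be lowered below 0.15. This solution also has $\sqrt{\lambda_k}\simeq18$ km, so a limit of a few kilometers on $\sqrt{\lambda_k}$ always requires an assumption on $\kappa$.

## VII. Summary and discussion

We obtained the frequencies of the BCY black hole in closed form and proved that a positive $\lambda$ requires a definite excess of the mass over its Kerr value when $\kappa\le4$. For GRO J1655-40 this gives $\lambda<0.12$ at 95% confidence. When the transition surface is hidden, $\lambda<0.20$ holds with no restriction on $\kappa$. The data are consistent with the Kerr metric.

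One triplet does not remove the degeneracy, and the limits are now set by the error on the dynamical mass. A better mass measurement can be inserted directly in (9).

The two theorems are statements about geodesics. The numerical limits also assume the relativistic precession model and the mass of [11], whose error is mainly systematic. The earlier estimate $6.3\pm0.5\,M_\odot$ [16] would give $M/M_K\simeq1.19$, and our numerical limits would not follow from it.

## Appendix A: Derivation of the frequencies

Let $y=b^2$ and $D=z^2-2Mz$, so that $f=D/y$. A subscript $y$ denotes a derivative. On the equator, with $\Omega_\phi=K/(1+aK)$,

$$-(g_{tt}+2g_{t\phi}\Omega_\phi+g_{\phi\phi}\Omega_\phi^2)=\frac{f+2aK-yK^2}{(1+aK)^2}.$$

A circular geodesic makes this stationary in $r$ at fixed $\Omega_\phi$, so $K^2=f_y$. By (2), $yK^2=D_y-f=(1-\mu)/N-f=V$, which proves (4).

Put $\Gamma=(f+2aK-yK^2)^{-1/2}$. The angular velocity, energy and angular momentum satisfy

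$$\dot\phi=\Gamma K,\qquad \mathcal E=\Gamma(f+aK),\qquad X\equiv\mathcal L-a\mathcal E=\Gamma(yK-a).$$

It follows that $y+X^2=\Gamma^2\Delta$ and $y\Gamma^{-2}=\Delta-(yK-a)^2$.

The geodesic equations separate [2]. With Carter constant $\mathcal Q$, the polar equation is

$$\rho^4\dot\theta^2=\mathcal Q-\cos^2\theta\left[a^2(1-\mathcal E^2)+\mathcal L^2/\sin^2\theta\right].$$

Linearizing about the equator gives

$$\frac{\Omega_\theta^2}{\Omega_\phi^2}=\frac{X^2+2a\mathcal EX+a^2}{y^2\Gamma^2K^2}=1-(1-f)(2s-s^2)+Vs^2,$$

which is (5).

The equatorial radial equation is $y\dot r^2=\Phi\equiv y\mathcal E^2-2a\mathcal EX-a^2-f(y+X^2)$. On the orbit $\Phi=\Phi_y=0$ and $\Phi_{yy}=-2K^2-f_{yy}\Gamma^2\Delta$. Therefore

$$R=-\frac{(dy/dr)^2\,\Phi_{yy}}{2y\Gamma^2K^2}=\frac{(dy/dr)^2}{4y}\left[\Big(4+\frac{2yf_{yy}}{f_y}\Big)\frac\Delta y-\frac{4(yK-a)^2}{y}\right].$$

By (2), the prefactor is $\zeta$ and $D_{yy}=(\mu-Gh)/(2z^2N^3)$. Hence $4+2yf_{yy}/f_y=2yD_{yy}/V=n$. Finally $\Delta/y=f+s^2V$ and $(yK-a)^2/y=V(1-s)^2$, which proves (6).

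## Appendix B: Proofs of the lemmas

*Lemma 1.* The conditions $r\ge3M$ and $\lambda\le1/2$ give $\mu\le1/3$, $\epsilon\le3/13$, $h\ge-0.0006$, $B\ge0.768$ and $4\le g_1\le4.61$. Also $N>0$, because $V>0$. At fixed $\mu$ and $\epsilon$,

$$\frac{\partial}{\partial h}\frac VB=\frac{(1-\mu)(g_1B/2-N)}{(NB)^2}+\frac{2(1-2\mu)}{B^3}>0 .$$

This derivative is below 3.3 when $h\le0$ and $\mu\ge1/4$.

At $h=0$ we have $V/B=\mu(1-6\lambda\mu+\epsilon)/(1-\epsilon)^2$. With $q=0.7\lambda$,

$$1-6\lambda\mu+\epsilon-(1-q)(1-\epsilon)^2=q-6\lambda\mu+\epsilon\,[3-2q-(1-q)\epsilon]\ge\lambda(0.7-6\mu+12.9\mu^2)\ge0 .$$

This proves the first statement.

If $M\le1.18M_K$, then $M\Omega_\phi\le1.18\times0.18^{3/2}$. Since $a\le M$, we have $MK\le M\Omega_\phi/(1-M\Omega_\phi)$, so $(MK)^2<0.00981$. For $\mu\ge1/4$ and either sign of $h$, the bounds above would give $(MK)^2\ge\mu^2(0.65\mu-0.002)>0.01$. Hence $\mu<1/4$. ∎

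*Lemma 2.* Here $\epsilon\le3/16$, $\xi^2\ge3/4$ and $-0.0017\epsilon\le h\le0.031\epsilon$, which gives the bounds on $B$. Moreover $N\ge0.987$ and $1-\mu\le\frac32(1-2\mu)\le\frac32f$.

Write $N^{-1}-1=\gamma h$, where $\gamma=g_1/(2N)\le2.262$. The definitions give the exact relations

$$u=f(\epsilon-h)-(1-\mu)\gamma h,\qquad e=u-(1-\mu)\gamma h.\tag{B1}$$

Thus $|u-f\epsilon|\le4.4f|h|$ and $|e-f\epsilon|\le7.8f|h|$. Together with $f\ge1/2$ and $6\lambda\mu f\le3/(8\times0.81)$, these prove (a) and (b).

For (c), we have exactly $(n-1)V=\epsilon(f-\mu)-Ch$, where

$$C=f-\mu+(1-\mu)\gamma+\frac B{N^3}\left[G-\tfrac12\mu g_1(1+N+N^2)\right]>0 .$$

This settles $h\le0$. For $h>0$ we have $f\le1-\mu$, $N^3\ge0.961$ and $Bg_1(1+N+N^2)/2\ge4.8$. Also $B\le0.28+0.72\xi^2$. The products of this bound with $g_1$ and $g_2$ are convex in $\xi$, so their endpoint values give $Bg_1\le4$ and $Bg_2\le21$. Hence

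$$C\le1-2\mu+2.262(1-\mu)+\frac{12.5-15.3\mu}{0.961}\le16.3-20\mu .$$

For (d), $\xi^2(\zeta^{-1}-1)=\epsilon/3+h+B(N^{-2}-1)\le\epsilon/3+5.6\max(h,0)$. ∎
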